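\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\var}{Var}

\title[The variance of the Gaussian perturbed lattice]{A short proof of the variance asymptotics for Gaussian perturbations of the lattice $\bZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Move the points of $\bZ^d$ by independent Gaussian vectors. A theorem of Yakir states that the variance of the number of points in a large dilate of a smooth convex body with non-vanishing curvature is asymptotic to an explicit multiple of its surface area. We prove this with one change of variables and the Riemann--Lebesgue lemma. The proof applies to every $C^1$ convex body that has no flat face with a rational normal direction, and the condition on the faces is necessary. The same argument gives Yakir's asymptotics for Sobolev test functions, and a lower bound for the variance that he left open.
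\end{abstract}

\maketitle

\section{Introduction and the main results}

Fix $a>0$ and let $\{\xi_n\}_{n\in\bZ^d}$ be independent random vectors in $\bR^d$, each with the density
\[
\phi_a(x)=(a\pi)^{-d/2}e^{-|x|^2/a}.
\]
This note concerns the perturbed lattice $W=\{n+\xi_n \mid n\in\bZ^d\}$ and its linear statistics
\[
N(h,R)=\sum_{w\in W}h\left(\frac{w}{R}\right),\qquad R>0,
\]
where $h\in (L^1\cap L^2)(\bR^d)$ is real-valued. For a set $A\subset\bR^d$ we put $A_R=\{Rx\mid x\in A\}$, and we let $\mathbf{n}(A)$ count the points of $W$ in $A$. Our Fourier conventions are $e(t)=e^{2\pi i t}$ and $\widehat h(\lambda)=\int h(x)e(-\inner{\lambda}{x})\dd x$.

Yakir \cite{yakir} found the asymptotics of $\var(N(h,R))$, as $R\to\infty$, for Sobolev functions and for indicators of smooth convex bodies. We give short proofs of both results (Theorems \ref{thm:sobolev} and \ref{thm:convex} below), the second being our main goal. No result of \cite{yakir} is used.

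\subsection{Fluctuations of linear statistics}
Throughout, $v$ is a random vector with density $\phi_{2a}$, so that $\inner{v}{u}$ is a centered Gaussian of variance $a|u|^2$. The lattice will enter only through the function
\[
\theta(x)=\sum_{n\in\bZ^d}\phi_{a/2}(x-n),
\]
which is continuous, strictly positive and $\bZ^d$-periodic, and has integral $1$ over $[0,1]^d$.

\begin{theorem}\label{thm:formula}
For $h\in(L^1\cap L^2)(\bR^d)$ and for a bounded Borel set $A\subset \bR^d$,
\begin{align}
\var(N(h,R))&=\frac{R^d}{2}\,\E\int_{\bR^d}\big(h(x)-h(x-v/R)\big)^2\,\theta(Rx-v/2)\dd x, \label{eq:functions}\\
\var(\mathbf{n}(A_R))&=R^d\,\E\int_{A\setminus(A+v/R)}\theta(Rx-v/2)\dd x. \label{eq:sets}
\end{align}
\end{theorem}

The integrands are non-negative, so the order of magnitude of the variance can be read off at once.

\begin{theorem}\label{thm:bounds}
For all $h\in(L^1\cap L^2)(\bR^d)$ and $R>0$,
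\[
\var(N(h,R))\asymp R^{d-2}\int_{|\lambda|\le R}|\widehat h(\lambda)|^2|\lambda|^2\dd\lambda+R^d\int_{|\lambda|\ge R}|\widehat h(\lambda)|^2\dd\lambda ,
\]
where the implied constants depend only on $a$ and $d$.
\end{theorem}

The upper bound is \cite[Theorem 2]{yakir}. The lower bound answers the question raised after that theorem.

\subsection{Smooth linear statistics}
Let $H^1(\bR^d)$ be the space of $L^2$ functions whose distributional gradient is in $L^2$.

\begin{theorem}[{\cite[Theorem 4]{yakir}}]\label{thm:sobolev}
If $h\in(L^1\cap H^1)(\bR^d)$, then
\[
\lim_{R\to\infty}\frac{\var(N(h,R))}{R^{d-2}}=\frac a2\int_{\bR^d}|\nabla h(x)|^2\dd x .
\]
\end{theorem}

\subsection{Number of points in convex sets}
Let $d\ge2$ and let $K\subset\bR^d$ be a convex body (a compact convex set with non-empty interior) with $C^1$ boundary. Write $\sigma$ for the surface measure on $\partial K$ and $\nu(y)$ for the \emph{inward} unit normal at $y\in\partial K$. For $m\in\bZ^d\setminus\{0\}$, the two faces of $K$ orthogonal to $m$ make up the set
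\[
F_m=\big\{y\in\partial K \mid \nu(y)=\pm m/|m|\big\}.
\]

\begin{theorem}\label{thm:convex}
Let $K$ be a convex body with $C^1$ boundary, and assume that
\begin{equation}\label{eq:faces}
\sigma(F_m)=0\qquad\text{for all } m\in\bZ^d\setminus\{0\}.
\end{equation}
Then
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}\frac{\var(\mathbf{n}(K_R))}{R^{d-1}}=\sqrt{\frac{a}{2\pi}}\,\sigma(\partial K).
\end{equation}
\end{theorem}

This contains \cite[Theorem 5]{yakir}, where $\partial K$ is assumed smooth with nowhere vanishing Gaussian curvature. In that case $\nu$ is a local diffeomorphism to the sphere, so the compact set $F_m$ is discrete, hence finite. In Section \ref{sec:faces} we show that \eqref{eq:faces} is also necessary for \eqref{eq:limit}.

\subsection{Theorem \ref{thm:convex} and earlier work}
The question goes back to Cox. G\'acs and Sz\'asz \cite{gacs_szasz} answered it for general perturbations after averaging the variance over translations of $K_R$. The difference of two independent perturbations, which is our $v$, already appears in their constant. In \eqref{eq:sets}, their averaging amounts to replacing $\theta$ by $1$.

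Yakir \cite{yakir} removes the averaging by expanding the variance with the Poisson summation formula. He evaluates the zero mode using the derivative of the covariogram \cite{matheron} and Cauchy's surface area formula. Each other mode is written as a difference of two terms, and these are estimated separately by stationary phase bounds for $K$ and for a family of lens-shaped sets.\footnote{The edges of the lenses make this step delicate. For the intersection of two overlapping unit balls with distinct centers, the area of the cross-section orthogonal to the axis has a corner. When $d\ge4$, the Fourier transform along the axis therefore decays like $|\lambda|^{-2}$, which is slower than the uniform bound $|\lambda|^{-(d+1)/2}$ used in \cite[Section 5]{yakir}.} Mastrilli \cite{mastrilli} extended this Fourier method to other perturbations and to higher cumulants, for Schwartz test functions.

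In \eqref{eq:sets} the two terms have already been subtracted, and what remains is the integral of a bounded function over a set of volume $O(|v|/R)$. The formula is thus of order $R^{d-1}$ before any oscillation is exploited, and equidistribution with no rate is enough. This is why we need neither curvature nor stationary phase. The constant comes out of the same computation. The argument yields no error term, and none is part of the theorems being reproved.

The individual tools are classical. Sweeping $K\setminus(K+w)$ by segments parallel to $w$ is the usual way to differentiate the covariogram, see \cite{matheron}. Lemma \ref{lem:weyl} is Weyl's equidistribution argument \cite{weyl}; for its use on dilated sets see \cite{randol, kra_shah_sun}. With $\theta$ replaced by $1$, the limits of \eqref{eq:functions} and \eqref{eq:sets} are those of Bourgain, Brezis and Mironescu \cite{bbm} and of D\'avila \cite{davila}. Such formulas have been applied to variances of point processes by Lin \cite{lin} and by Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{almo}. Our contribution is to combine these tools for the non-stationary process $W$.

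\section{Fluctuations of linear statistics}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The variables $X_n=h((n+\xi_n)/R)$ are independent. Since $\sum_n\phi_a(x-n)$ is bounded, $\sum_n\E|X_n|$ and $\sum_n \E X_n^2$ are finite, and so $\var(N(h,R))=\sum_n\var(X_n)$.

Let $\xi_n'$ be an independent copy of $\xi_n$, and define $X_n'$ accordingly. The parallelogram law gives
\[
\phi_a(x-n)\,\phi_a(x-u-n)=\phi_{2a}(u)\,\phi_{a/2}(x-u/2-n).
\]
Multiply by $G(x/R,(x-u)/R)$, where $G\ge0$ is a Borel function, integrate in $x$ and $u$, and sum over $n$. After rescaling $x$, this reads
\[
\sum_{n\in\bZ^d}\E\, G\Big(\frac{n+\xi_n}{R},\frac{n+\xi_n'}{R}\Big)=R^d\,\E\int_{\bR^d}G(x,x-v/R)\,\theta(Rx-v/2)\dd x.
\]
As $\var(X_n)=\frac12\E(X_n-X_n')^2$, the choice $G(x,y)=\frac12(h(x)-h(y))^2$ gives \eqref{eq:functions}. For $h=\mathbf 1_A$ we also have $\var(X_n)=\E[X_n(1-X_n')]$, and $G(x,y)=h(x)(1-h(y))$ gives \eqref{eq:sets}.
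\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The function $\theta$ lies between two positive constants. By \eqref{eq:functions} and Plancherel's theorem, the variance is therefore comparable to
\[
\frac{R^d}{2}\,\E\,\|h-h(\cdot-v/R)\|_{L^2}^2=R^d\int_{\bR^d}|\widehat h(\lambda)|^2\big(1-e^{-2a\pi^2|\lambda|^2/R^2}\big)\dd\lambda .
\]
The factor in parentheses is comparable to $\min\{|\lambda|^2/R^2,1\}$.
\end{proof}

To obtain limits, we replace $\theta$ by its mean value using the following lemma.

\begin{lemma}\label{lem:weyl}
Let $\mu$ be a finite Borel measure on $\bR^d$ whose image under $x\mapsto\inner{m}{x}$ is absolutely continuous for every $m\in\bZ^d\setminus\{0\}$. Then, for every continuous $\bZ^d$-periodic function $f$,
\[
\lim_{R\to\infty}\int_{\bR^d} f(Rx)\dd\mu(x)=\mu(\bR^d)\int_{[0,1]^d}f(x)\dd x .
\]
\end{lemma}

\begin{proof}
Since $f$ is a uniform limit of trigonometric polynomials, we may take $f(x)=e(\inner{m}{x})$. The case $m=0$ is trivial. The case $m\neq0$ is the Riemann--Lebesgue lemma for the density of the image measure.
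\end{proof}

\begin{remark*}
We will not need the series for the variance in \cite[Theorem 1]{yakir}, but it also follows from \eqref{eq:functions}. By scaling, take $R=1$. Then the variance is $\frac12\E\int D^2\theta$, where $D=h(\cdot+v/2)-h(\cdot-v/2)$ and $\widehat D(\lambda)=2i\sin(\pi\inner{v}{\lambda})\widehat h(\lambda)$. Inserting the Fourier series
\begin{equation}\label{eq:theta}
\theta(x)=\sum_{m\in\bZ^d}e^{-a\pi^2|m|^2/2}\,e(\inner{m}{x})
\end{equation}
and using $\widehat{D^2}=\widehat D*\widehat D$, we get
\begin{align*}
\var(N(h,1))&=\sum_{m}e^{-a\pi^2|m|^2/2}\int\widehat h(\lambda)\widehat h(m-\lambda)\,\E\big[\cos\pi\inner{v}{m}-\cos\pi\inner{v}{2\lambda-m}\big]\dd\lambda\\
&=\sum_{m}\int\widehat h(\lambda)\widehat h(m-\lambda)\big(e^{-a\pi^2|m|^2}-e^{-a\pi^2(|\lambda|^2+|m-\lambda|^2)}\big)\dd\lambda .
\end{align*}
\end{remark*}

\section{Smooth linear statistics}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
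Fix $v$ and consider the difference quotient
\[
D_R=R\big(h-h(\cdot-v/R)\big)=\int_0^1\inner{v}{\nabla h(\cdot-tv/R)}\dd t .
\]
We have $\|D_R\|_{L^2}\le|v|\,\|\nabla h\|_{L^2}$. Translations are continuous in $L^2$, so $D_R\to\inner{v}{\nabla h}$ in $L^2$, and hence $D_R^2\to\inner{v}{\nabla h}^2$ in $L^1$. Since $\theta$ is bounded, Lemma \ref{lem:weyl} with ${\rm d}\mu=\inner{v}{\nabla h}^2\dd x$ and $f=\theta(\cdot-v/2)$ shows that
\[
\int_{\bR^d}D_R(x)^2\,\theta(Rx-v/2)\dd x\longrightarrow\int_{\bR^d}\inner{v}{\nabla h(x)}^2\dd x .
\]
The left side is at most $|v|^2\|\nabla h\|_{L^2}^2\max\theta$. By \eqref{eq:functions} and dominated convergence,
\[
\frac{\var(N(h,R))}{R^{d-2}}\longrightarrow\frac12\int_{\bR^d}\E\inner{v}{\nabla h(x)}^2\dd x=\frac a2\int_{\bR^d}|\nabla h(x)|^2\dd x. \qedhere
\]
\end{proof}

\section{Indicator functions of convex sets}

In this section $K$ is a convex body with $C^1$ boundary, $U$ is its interior, and $s_+=\max\{s,0\}$. The next observation lets us apply Lemma \ref{lem:weyl} to measures on $\partial K$.

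\begin{claim}\label{claim:ac}
For $m\neq0$, the image of $\sigma|_{\partial K\setminus F_m}$ under $y\mapsto\inner{m}{y}$ is absolutely continuous.
\end{claim}

\begin{proof}
At a point of $\partial K\setminus F_m$, the restriction of $\inner{m}{\cdot}$ to $\partial K$ has non-zero differential, so it is the first coordinate of a $C^1$ chart around that point. Within this chart the preimage of a null set is null, by Fubini's theorem. Countably many such charts cover $\partial K\setminus F_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Fix $w\neq0$. By convexity, each $x\in U$ can be written in exactly one way as
\[
x=y+tw,\qquad y\in\partial K,\quad t>0,
\]
and $x-w\notin U$ precisely when $t\le1$. Also $\inner{w}{\nu(y)}>0$, because $x$ lies strictly on the inner side of the tangent hyperplane at $y$. Thus $(y,t)\mapsto y+tw$ is a $C^1$ bijection
\[
\big\{(y,t)\in\partial K\times(0,1]\ \big|\ y+tw\in U\big\}\longrightarrow U\setminus(U+w),
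\]
with Jacobian $\inner{w}{\nu(y)}>0$. In the integral \eqref{eq:sets} we may replace $K$ by $U$, since $\partial K$ has zero volume. Making this change of variables with $w=v/R$, we obtain the exact formula
\[
\frac{\var(\mathbf n(K_R))}{R^{d-1}}=\E\int_0^1\!\int_{\partial K}\mathbf 1_U\Big(y+\frac{tv}{R}\Big)\,\theta\big(Ry+(t-\tfrac12)v\big)\,\inner{v}{\nu(y)}_+\dd\sigma(y)\dd t .
\]
The integrand is at most $|v|\max\theta$. If $t>0$ and $\inner{v}{\nu(y)}>0$, then $y+tv/R\in U$ for all large $R$. By dominated convergence we may therefore drop the indicator:
\begin{equation}\label{eq:boundary}
\frac{\var(\mathbf n(K_R))}{R^{d-1}}=\E\int_0^1\!\int_{\partial K}\theta\big(Ry+(t-\tfrac12)v\big)\,\inner{v}{\nu(y)}_+\dd\sigma(y)\dd t+o(1).
\end{equation}
Fix $v$ and $t$. By Claim \ref{claim:ac} and \eqref{eq:faces}, Lemma \ref{lem:weyl} applies to ${\rm d}\mu=\inner{v}{\nu}_+\dd\sigma$ and $f=\theta(\cdot+(t-\frac12)v)$. Hence the inner integral tends to $\int_{\partial K}\inner{v}{\nu}_+\dd\sigma$. With the same dominating function,
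\[
\lim_{R\to\infty}\frac{\var(\mathbf n(K_R))}{R^{d-1}}=\int_{\partial K}\E\inner{v}{\nu(y)}_+\dd\sigma(y)=\sqrt{\frac{a}{2\pi}}\,\sigma(\partial K),
\]
since $\inner{v}{\nu(y)}$ is a centered Gaussian of variance $a$.
\end{proof}

\subsection{Flat faces with a rational normal direction}\label{sec:faces}
We now drop the assumption \eqref{eq:faces}, which was not used in deriving \eqref{eq:boundary}, and show that it is necessary. Insert the absolutely convergent series \eqref{eq:theta} into \eqref{eq:boundary}. The term $m=0$ gives the right side of \eqref{eq:limit}. For $m\ne0$, the contribution of $\partial K\setminus F_m$ tends to zero by Claim \ref{claim:ac}, the Riemann--Lebesgue lemma and dominated convergence. On $F_m$ we have $\inner{m}{v}=\pm|m|\inner{v}{\nu(y)}$, so integrating in $t$ and then in $v$ gives
\[
\frac{\var(\mathbf n(K_R))}{R^{d-1}}=\sqrt{\frac a{2\pi}}\,\sigma(\partial K)+\sum_{m\neq0}c_m\int_{F_m}e(R\inner{m}{y})\dd\sigma(y)+o(1),
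\]
where
\[
c_m=\frac{e^{-a\pi^2|m|^2/2}}{\pi|m|\sqrt{2\pi a}}\int_0^\infty\sin(\pi|m|s)\,e^{-s^2/(2a)}\dd s .
\]
The $c_m$ are summable. They are also strictly positive, since the integrals over successive half-periods of the sine alternate in sign and strictly decrease in size.

On $F_m$ the function $\inner{m}{\cdot}$ takes only two values, its maximum and its minimum over $K$. The sum over $m$ thus has the form $\sum_j b_j e(Rs_j)$ with $s_j\in\bR$, $b_j\ge0$ and $\sum_j b_j<\infty$. By Dirichlet's simultaneous approximation theorem, it tends to $\sum_j b_j$ along some sequence $R\to\infty$. We conclude that
\[
\limsup_{R\to\infty}\frac{\var(\mathbf n(K_R))}{R^{d-1}}=\sqrt{\frac a{2\pi}}\,\sigma(\partial K)+\sum_{m\neq0}c_m\,\sigma(F_m),
\]
so \eqref{eq:limit} fails whenever \eqref{eq:faces} does.

\end{document}
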